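\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}
\title{{\bf A short proof of joint asymptotic normality for discretely observed diffusions with small diffusion coefficient}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multidimensional diffusion with drift $b(\alpha,\cdot)$ and diffusion coefficient $\eps\sigma(\beta,\cdot)$ is observed at $n$ equidistant times of $[0,T]$. Guy, Lar\'edo and Vergu showed that a minimum contrast estimator of $(\alpha,\beta)$ is asymptotically normal, with rates $\eps^{-1}$ and $\sqrt n$, whatever the relative speed of $\eps\to0$ and $n\to\infty$. We give a short proof of their theorem, under local assumptions only. It combines one $L^2$ bound on the prediction errors with an exact quadratic formula for the contrast. The formula gives both rates at once, without any preliminary proof of consistency.
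\end{abstract}
\end{frontmatter}

\section{Introduction}

This note concerns the estimation of a drift parameter $\alpha$ and a diffusion parameter $\beta$ for a diffusion whose noise has a small known size $\eps$. The path is sampled with step $\Delta=T/n$ on a fixed interval $[0,T]$. Such models describe epidemics in a population of size $\eps^{-2}$ (see \cite{glv15}). In that setting the population size and the reporting frequency are unrelated, so one wants results that impose no relation between $\eps$ and $\Delta$.

The theory for a continuously observed path is presented in \cite{kut84}. For discrete data, Genon-Catalot \cite{gen90} estimated the drift efficiently when $\eps/\sqrt\Delta$ is bounded. S\o rensen and Uchida \cite{sor03} estimated both parameters when $\sqrt\Delta/\eps$ is bounded. Gloter and S\o rensen \cite{glo09} only required $\Delta^\rho/\eps$ to be bounded for some $\rho>0$, with a contrast that depends on $\rho$; Kawai and Uchida \cite{kaw21} studied stepwise estimators under the same condition. Guy, Lar\'edo and Vergu \cite[Theorem 4.1]{glv14} removed the balance condition by using a contrast built on the linearized dynamics. This is the theorem that we prove again. Their results for fixed $\Delta$ are not discussed here.

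The proof in \cite{glv14} has four stages: consistency for $\alpha$, the rate for $\alpha$, consistency for $\beta$, and asymptotic normality. Each stage needs its own limit theorems, for the contrast or for its first and second derivatives. These rely on a second order stochastic Taylor expansion of the diffusion, on conditional moments up to order four, and on an Abel summation. The later account in \cite[Section 3.4]{lar20} has the same four stages, and we know of no other proof.

We replace this scheme by two observations. The first is that the normalized prediction error at the true parameter is a conditionally Gaussian vector plus a remainder of order $o(\sqrt\Delta)$ in $L^2$ (Lemma \ref{lem:key}). Lemma 4.3 of \cite{glv14} gives $O(\sqrt\Delta)$, which is exactly the critical size. With $o(\sqrt\Delta)$, the remainders are removed by the triangle inequality, and their conditional moments are never needed. The second is that, on the whole parameter set, the contrast satisfies an identity
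\[
\check U(\theta)-\check U(\theta_0)=w^\top J_n(\theta)\,w-2\,w^\top S_n(\theta),
\qquad w=\Big(\frac{\alpha-\alpha_0}{\eps},\ \sqrt n\,(\beta-\beta_0)\Big),
\]
where $J_n$ is a Riemann sum and $S_n$ is close to a martingale sum. The quadratic term is bounded below by a multiple of $|w|^2$, and $S_n$ is uniformly bounded in probability. So the minimizing $w$ is tight, which is the content of the first three stages. Completing the square in the same identity gives the fourth.

Several ingredients come from earlier work. The contrast and its two limiting contrast functions are those of \cite{glv14}. So is the variation of constants formula, used there for the approximating Gaussian process and here for the diffusion itself. Localization and the comparison with a Brownian increment appear in \cite{glo09}. Global quadratic identifiability bounds, and the use of the Burkholder and Sobolev inequalities for uniformity in the parameter, are standard in quasi-likelihood analysis \cite{yos11,uch13,yos21}. Radchenko \cite{rad08} derives mixed rates from lower bounds on a criterion, and the final comparison of two values of the contrast is classical \cite[Chapter VII]{pol84}. Our contribution is the sharper remainder bound and the arrangement of the whole proof around one identity.

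Section 2 sets out the model and reduces it to bounded coefficients. Section 3 contains the proof, and Section 4 gives an example. The Appendix states the textbook results that we use and carries out the localization.

\section{Notations and preliminary results}

On a filtered probability space $(\Omega,\cA,(\cA_t),\mathbb P)$ satisfying the usual conditions, let $B$ be a $p$-dimensional Brownian motion and let $X=X^\eps$ be a continuous adapted solution of
\begin{equation}\label{model}
dX_t=b(\alpha_0,X_t)\,dt+\eps\,\sigma(\beta_0,X_t)\,dB_t,\qquad X_0=x_0\in\R^p .
\end{equation}
Here $\sigma$ is a $p\times p$ matrix, and $\theta_0=(\alpha_0,\beta_0)$ is the true value of $\theta=(\alpha,\beta)\in\R^{d_1}\times\R^{d_2}$. We put $d=d_1+d_2$ and
\[
\Sigma=\sigma\sigma^\top,\qquad W=\Sigma^{-1},\qquad \Sigma_0(y)=\Sigma(\beta_0,y),\qquad \sigma_0(y)=\sigma(\beta_0,y).
\]
The data are the $X_{t_k}$, where $t_k=k\Delta$, $0\le k\le n$ and $\Delta=T/n$. All limits are taken along an arbitrary sequence with $\eps\to0$ and $n\to\infty$, and we assume $\eps\le1$. We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$. Constants $C$ do not depend on $\eps$, $n$, $k$ or $\theta$.

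\subsection{The ordinary differential equation}

Let $x_\alpha$ solve $\dot x_\alpha=b(\alpha,x_\alpha)$ with $x_\alpha(0)=x_0$, and write $x=x_{\alpha_0}$. Let $A_\alpha(t)=\partial_yb(\alpha,x_\alpha(t))$, where $y$ is the space variable. The resolvent $\Phi_\alpha$ is defined by
\begin{equation}\label{phi}
\partial_t\Phi_\alpha(t,s)=A_\alpha(t)\Phi_\alpha(t,s),\qquad \Phi_\alpha(s,s)=I_p .
\end{equation}
The error made in predicting $X_{t_k}$ from $X_{t_{k-1}}$ by the linearized equation is
\begin{equation}\label{Nk}
N_k(\alpha)=X_{t_k}-x_\alpha(t_k)-\Phi_\alpha(t_k,t_{k-1})\big(X_{t_{k-1}}-x_\alpha(t_{k-1})\big).
\end{equation}

\subsection{Statistical framework}

We work under the following assumptions.
\begin{description}
\item[(S1)] $\Theta=K_a\times K_b$ is compact, and $\theta_0$ is an interior point of $\Theta$.
\item[(S2)] There is an open set $\cU\subset\R^p$ such that $x_\alpha(t)$ exists and lies in $\cU$ for all $\alpha\in K_a$ and $t\in[0,T]$, and $\Sigma$ is invertible on $K_b\times\cU$.
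\item[(S3)] $b$ is $C^3$ on $K_a\times\cU$ and $\sigma$ is $C^2$ on $K_b\times\cU$. As usual, this means on open sets containing these products.
\item[(S4)] If $\alpha\in K_a\setminus\{\alpha_0\}$, then $b(\alpha,x_\alpha(\cdot))\not\equiv b(\alpha_0,x(\cdot))$ on $[0,T]$.
\item[(S5)] If $\beta\in K_b\setminus\{\beta_0\}$, then $\Sigma(\beta,x(\cdot))\not\equiv\Sigma_0(x(\cdot))$ on $[0,T]$.
\end{description}
These are contained in the assumptions with the same labels in \cite{glv14}. (The condition $x_\alpha(t)\in\cU$ is the case $\eps=0$ of their (H1)(i), and is needed to define $\Phi_\alpha$.) We do not require their global Lipschitz condition, nor that $X$ stay in $\cU$ almost surely.

When the observations lie in $\cU$, the contrast of \cite{glv14} is
\begin{equation}\label{contrast}
\check U(\theta)=\sum_{k=1}^n\Big\{\log\det\Sigma(\beta,X_{t_{k-1}})+\frac{1}{\eps^2\Delta}N_k(\alpha)^\top W(\beta,X_{t_{k-1}})N_k(\alpha)\Big\}.
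\end{equation}
The estimator $\check\theta=(\check\alpha,\check\beta)$ is any $\Theta$-valued random variable that minimizes $\check U$ over $\Theta$ with probability tending to one. The information matrix is $\cI=\diag(I_b,I_\sigma)$, where
\begin{align*}
I_b&=\int_0^T\partial_\alpha b(\alpha_0,x(t))^\top\, W(\beta_0,x(t))\,\partial_\alpha b(\alpha_0,x(t))\,dt,\\
(I_\sigma)_{ij}&=\frac1{2T}\int_0^T\Tr\big[W\,\partial_{\beta_i}\Sigma\;W\,\partial_{\beta_j}\Sigma\big](\beta_0,x(t))\,dt .
\end{align*}
Both blocks are Gram matrices, so $\cI$ is positive definite as soon as it is invertible.

\subsection{Reduction to bounded coefficients}

It is convenient to add the following assumption.
\begin{description}
\item[(H)] $b$ is $C^3$ with compact support on $\R^{d_1}\times\R^p$. The matrix $\Sigma$ is $C^2$ and positive definite on $\R^{d_2}\times\R^p$ and equals $I_p$ outside a compact set, and $\sigma=\Sigma^{1/2}$.
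\end{description}
Under {\bf(H)}, the functions $b$, $\sigma$, $\Sigma$ and $W$ are bounded, and so are their derivatives up to order two.

\begin{lemma}\label{lem:X}
Assume {\bf(H)}. For each $q\ge2$ and for $0\le s\le t\le T$,
\[
\Big\|\sup_{r\le T}|X_r-x(r)|\Big\|_q\le C_q\,\eps,\qquad \|X_t-X_s\|_2\le C\big(t-s+\eps\sqrt{t-s}\big).
\]
\end{lemma}

\begin{proof}
Gronwall's lemma gives $\sup_r|X_r-x(r)|\le C\eps\sup_r|\int_0^r\sigma_0(X_s)\,dB_s|$. Since $\sigma_0$ is bounded, the last supremum is bounded in $L^q$ by the Burkholder--Davis--Gundy inequality. The second bound follows from \eqref{model} and It\^o's isometry.
\end{proof}

\begin{lemma}\label{lem:loc}
It suffices to prove Theorem \ref{main} below under the additional assumption {\bf(H)}.
\end{lemma}

The proof is a cut-off argument, given in Appendix A.2. In the lemmas and propositions of Section 3, we assume {\bf(S1)--(S5)} and {\bf(H)}, and that $\cI$ is invertible.

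\section{Parametric inference for small sampling interval}

\subsection{Two properties of $N_k(\alpha)$}

We first describe how $N_k(\alpha)$ depends on $\alpha$. For $z=(s,y,h)\in\R\times\R^p\times\R$, let
\[
\mu(\alpha,z)=\int_0^1\Big[b(\alpha,x_\alpha(t))+A_\alpha(t)\Phi_\alpha(t,s)\big(y-x_\alpha(s)\big)\Big]_{t=s+rh}\,dr .
\]
This function is affine in $y$. It is $C^2$ in all its variables, because $b$ is $C^3$ (see (T1) in Appendix A.1). We shall evaluate it at the points
\[
z_k=(t_{k-1},X_{t_{k-1}},\Delta)\qquad\text{and}\qquad z(t)=(t,x(t),0).
\]

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item[(i)] $N_k(\alpha)=X_{t_k}-X_{t_{k-1}}-\Delta\,\mu(\alpha,z_k)$.
\item[(ii)] $\partial_\alpha\mu(\alpha_0,z(t))=\partial_\alpha b(\alpha_0,x(t))$.
\item[(iii)] If $\alpha\in K_a$ and $\mu(\alpha,z(t))=\mu(\alpha_0,z(t))$ for all $t\in[0,T]$, then $\alpha=\alpha_0$.
\end{enumerate}
\end{lemma}

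\begin{proof}
The bracket defining $\mu$ is the derivative of $t\mapsto x_\alpha(t)+\Phi_\alpha(t,s)(y-x_\alpha(s))$, and this function equals $y$ at $t=s$. This gives (i). With $e=x_\alpha-x$, we have
\[
\mu(\alpha,z(t))=b(\alpha,x_\alpha(t))-A_\alpha(t)e(t).
\]
When we differentiate at $\alpha_0$, where $e=0$, the two terms containing $\partial_\alpha x_\alpha$ cancel, and (ii) follows. The hypothesis of (iii) reads $\dot e=A_\alpha e$. Since $e(0)=0$, it forces $e\equiv0$. Then $\dot x_\alpha\equiv\dot x$, and $\alpha=\alpha_0$ by {\bf(S4)}.
\end{proof}

We now turn to the true parameter. Put
\[
\xi_k=\frac{N_k(\alpha_0)}{\eps\sqrt\Delta},\qquad \xi_k^0=\sigma_0(X_{t_{k-1}})\,\frac{B_{t_k}-B_{t_{k-1}}}{\sqrt\Delta}.
\]
Given $\cA_{t_{k-1}}$, the vector $\xi_k^0$ has the law $\mathcal N(0,\Sigma_0(X_{t_{k-1}}))$.

\begin{lemma}\label{lem:key}
$\|\xi_k-\xi_k^0\|_2\le C\sqrt\Delta\,(\eps+\sqrt\Delta)$ for $1\le k\le n$.
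\end{lemma}

\begin{proof}
Let $Y=X-x$ and $\Phi=\Phi_{\alpha_0}$. By Taylor's formula,
\[
dY_t=A_{\alpha_0}(t)Y_t\,dt+\rho_t\,dt+\eps\,\sigma_0(X_t)\,dB_t,\qquad\text{with }|\rho_t|\le C|Y_t|^2 .
\]
Since $N_k(\alpha_0)=Y_{t_k}-\Phi(t_k,t_{k-1})Y_{t_{k-1}}$, variation of constants gives
\begin{align*}
\xi_k-\xi_k^0={}&\frac1{\eps\sqrt\Delta}\int_{t_{k-1}}^{t_k}\Phi(t_k,s)\rho_s\,ds\\
&+\frac1{\sqrt\Delta}\int_{t_{k-1}}^{t_k}\big[\Phi(t_k,s)\sigma_0(X_s)-\sigma_0(X_{t_{k-1}})\big]\,dB_s .
\end{align*}
By Lemma \ref{lem:X}, $\|\rho_s\|_2\le C\eps^2$, so the first term has $L^2$ norm at most $C\eps\sqrt\Delta$. In the second term, $|\Phi(t_k,s)-I_p|\le C\Delta$, and $\sigma_0$ is bounded and Lipschitz. By Lemma \ref{lem:X} again, the bracket has $L^2$ norm at most $C(\Delta+\eps\sqrt\Delta)$. It\^o's isometry gives the same bound for the second term.
\end{proof}

\begin{rem}
This lemma is the reason why no balance condition is needed. For the Euler residual $X_{t_k}-X_{t_{k-1}}-\Delta b(\alpha_0,X_{t_{k-1}})$, the corresponding bound is $C\sqrt\Delta(\eps+\sqrt\Delta+\Delta/\eps)$, which is $o(\sqrt\Delta)$ only if $\Delta/\eps\to0$.
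\end{rem}

\subsection{Study of the contrast $\check U$}

Define
\[
\ell(\beta,y)=\Tr\big[W(\beta,y)\Sigma_0(y)\big]-\log\det\big[W(\beta,y)\Sigma_0(y)\big]-p .
\]
Both $\ell$ and $\partial_{\beta_i}\ell=\Tr[W\,\partial_{\beta_i}\Sigma\;W(\Sigma-\Sigma_0)]$ vanish at $\beta_0$. Hence Taylor's formula with integral remainder gives, for all $\theta\in\R^d$,
\begin{equation}\label{factor}
\begin{aligned}
\mu(\alpha,z)-\mu(\alpha_0,z)&=G(\alpha,z)(\alpha-\alpha_0),\\
W(\beta,y)-W(\beta_0,y)&=-2\textstyle\sum_j(\beta-\beta_0)_j\,V_j(\beta,y),\\
\ell(\beta,y)&=(\beta-\beta_0)^\top L(\beta,y)(\beta-\beta_0),
\end{aligned}
\end{equation}
where, with $(\alpha_r,\beta_r)=\theta_0+r(\theta-\theta_0)$,
\begin{gather*}
G=\int_0^1\partial_\alpha\mu(\alpha_r,z)\,dr,\qquad
V_j=-\frac12\int_0^1\partial_{\beta_j}W(\beta_r,y)\,dr,\\
L=\int_0^1(1-r)\,\partial_\beta^2\ell(\beta_r,y)\,dr .
\end{gather*}
The function $L$ is continuous. The functions $G$ and $V_j$ are $C^1$, with $G$ affine in $y$, and $V_j$ symmetric and bounded together with its derivatives. At $\beta=\beta_0$,
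\begin{equation}\label{at0}
V_j=\tfrac12W\,\partial_{\beta_j}\Sigma\;W,\qquad
L_{ij}=\tfrac12\Tr\big[W\,\partial_{\beta_i}\Sigma\;W\,\partial_{\beta_j}\Sigma\big]=2\Tr[V_i\Sigma_0V_j\Sigma_0].
\end{equation}

For $z=(s,y,h)$ and $\xi\in\R^p$, define a $d\times d$ matrix and a vector of $\R^d$ by
\[
Q(\theta,z)=\begin{pmatrix}T\,G^\top WG&0\\0&L\end{pmatrix},\qquad
\psi(\theta,z,\xi)=\begin{pmatrix}\sqrt T\,G^\top W\xi\\[2pt] \big(\Tr[V_j(\xi\xi^\top-\Sigma_0)]\big)_{j\le d_2}\end{pmatrix}.
\]
Finally, set
\begin{gather*}
w(\theta)=\begin{pmatrix}\eps^{-1}(\alpha-\alpha_0)\\ \sqrt n\,(\beta-\beta_0)\end{pmatrix},\\
J_n(\theta)=\frac1n\sum_{k=1}^nQ(\theta,z_k),\qquad
S_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^n\psi(\theta,z_k,\xi_k).
\end{gather*}

\begin{prop}\label{prop:id}
For all $\theta\in\Theta$, with $w=w(\theta)$,
\begin{equation}\label{id}
\check U(\theta)-\check U(\theta_0)=w^\top J_n(\theta)\,w-2\,w^\top S_n(\theta).
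\end{equation}
\end{prop}

\begin{proof}
Write $w=(u,v)$ and evaluate all functions at $z_k$. By Lemma \ref{lem:mu}(i) and \eqref{factor}, $N_k(\alpha)/(\eps\sqrt\Delta)=\xi_k-\sqrt\Delta\,Gu$. The $k$-th term of $\check U(\theta)-\check U(\theta_0)$ is therefore
\[
\Delta\,u^\top G^\top WGu-2\sqrt\Delta\,u^\top G^\top W\xi_k+\ell+\Tr\big[(W-\Sigma_0^{-1})(\xi_k\xi_k^\top-\Sigma_0)\big].
\]
By \eqref{factor} and $\Delta=T/n$, this equals $n^{-1}w^\top Q(\theta,z_k)w-2n^{-1/2}w^\top\psi(\theta,z_k,\xi_k)$.
\end{proof}

The next two propositions treat the two terms of \eqref{id}. Let
\[
J(\theta)=\frac1T\int_0^TQ(\theta,z(t))\,dt .
\]
This function is continuous, and $J(\theta_0)=\cI$ by Lemma \ref{lem:mu}(ii) and \eqref{at0}.

\begin{prop}\label{prop:J}
\begin{enumerate}
\item[(i)] $\sup_\Theta|J_n-J|\to0$ in probability.
\item[(ii)] There is $c>0$, independent of $\eps$ and $n$, such that $w(\theta)^\top J(\theta)\,w(\theta)\ge c\,|w(\theta)|^2$ for all $\theta\in\Theta$.
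\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:X}, $\max_k\sup_{t\in[t_{k-1},t_k]}|z_k-z(t)|\to0$ in probability. Since $Q$ is uniformly continuous on compact sets, (i) follows.

For (ii), write $J=\diag(J^1(\alpha,\beta),J^2(\beta))$. As $\Sigma$ and $W$ are bounded, $J^1(\alpha,\beta)\ge c_0J^1(\alpha,\beta_0)$ for some $c_0>0$. It is thus enough to bound
\[
K_1(\alpha)=(\alpha-\alpha_0)^\top J^1(\alpha,\beta_0)(\alpha-\alpha_0),\qquad
K_2(\beta)=(\beta-\beta_0)^\top J^2(\beta)(\beta-\beta_0)
\]
from below by positive multiples of $|\alpha-\alpha_0|^2$ and $|\beta-\beta_0|^2$. Near $\alpha_0$ and $\beta_0$, these bounds hold because $J$ is continuous and $\cI$ is positive definite. By compactness, it remains to check that $K_1$ and $K_2$ are positive elsewhere on $K_a$ and $K_b$. By \eqref{factor},
\begin{align*}
K_1(\alpha)&=\int_0^T\Big|W(\beta_0,x(t))^{1/2}\big[\mu(\alpha,z(t))-\mu(\alpha_0,z(t))\big]\Big|^2dt,\\
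K_2(\beta)&=\frac1T\int_0^T\ell(\beta,x(t))\,dt .
\end{align*}
The first integral is positive for $\alpha\ne\alpha_0$ by Lemma \ref{lem:mu}(iii). In the second, $\ell=\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i>0$ are the eigenvalues of $W^{1/2}\Sigma_0W^{1/2}$. So $\ell>0$ unless $\Sigma=\Sigma_0$, and {\bf(S5)} gives $K_2(\beta)>0$ for $\beta\ne\beta_0$.
\end{proof}

Replacing $\xi_k$ by $\xi_k^0$ in $S_n$, we define
\[
M_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^n\psi(\theta,z_k,\xi_k^0).
\]

\begin{prop}\label{prop:S}
\begin{enumerate}
\item[(i)] $\sup_\Theta|S_n-M_n|\to0$ in probability.
\item[(ii)] There are random variables $H_n=O_P(1)$ such that, for all $\theta\in\Theta$,
\[
|M_n(\theta)|\le H_n,\qquad |M_n(\theta)-M_n(\theta_0)|\le H_n|\theta-\theta_0|^{1/2}.
\]
\item[(iii)] $M_n(\theta_0)\to\mathcal N(0,\cI)$ in distribution.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an open ball $D\supset\Theta$. For $\theta\in D$ and $z=(s,y,h)$ with $s,h\in[0,T]$, the properties of $G$, $W$ and $V_j$ give
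\begin{align}
|\psi(\theta,z,\xi)-\psi(\theta,z,\xi')|&\le C(1+|y|+|\xi|+|\xi'|)\,|\xi-\xi'|,\label{lip}\\
|\psi(\theta,z,\xi)|+|\partial_\theta\psi(\theta,z,\xi)|&\le C(1+|y|^2+|\xi|^2).\label{growth}
\end{align}
The variables $X_{t_{k-1}}$ and $\xi_k^0$ are bounded in every $L^q$, and $\xi_k$ is bounded in $L^2$ by Lemma \ref{lem:key}.

(i) By \eqref{lip}, the Cauchy--Schwarz inequality and Lemma \ref{lem:key},
\[
\E\sup_\Theta|S_n-M_n|\le C\sqrt n\,\max_k\|\xi_k-\xi_k^0\|_2\le C\sqrt T\,(\eps+\sqrt\Delta)\to0 .
\]

(ii) The vector $\psi(\theta,z_k,\xi_k^0)$ and its $\theta$-derivatives are linear in $\xi_k^0$ and in $\xi_k^0\xi_k^{0\top}-\Sigma_0(X_{t_{k-1}})$, with $\cA_{t_{k-1}}$-measurable coefficients. They are therefore martingale differences, and by \eqref{growth} they are bounded in every $L^q$, uniformly for $\theta\in D$. Burkholder's inequality (T2) with $q=2d$ gives
\[
\E\int_D\big(|M_n(\theta)|^{2d}+|\partial_\theta M_n(\theta)|^{2d}\big)\,d\theta\le C .
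\]
Morrey's inequality (T3), applied to $M_n$ for each $\omega$, now yields (ii).

(iii) For $\xi\sim\mathcal N(0,\Sigma_0)$, odd moments vanish and $\mathrm{Cov}(\xi^\top V_i\xi,\xi^\top V_j\xi)=2\Tr[V_i\Sigma_0V_j\Sigma_0]$. By \eqref{at0}, the covariance matrix of $\psi(\theta_0,z_k,\xi_k^0)$ given $\cA_{t_{k-1}}$ is then exactly $Q(\theta_0,z_k)$. So the conditional covariances of the terms of $M_n(\theta_0)$ add up to $J_n(\theta_0)$, which tends to $\cI$ in probability. Their fourth moments add up to $O(1/n)$ by \eqref{growth}. The martingale central limit theorem (T4) applies.
\end{proof}

We can now prove the theorem of Guy, Lar\'edo and Vergu.

\begin{theo}\label{main}
Assume {\bf(S1)--(S5)}, and that $I_b$ and $I_\sigma$ are invertible. As $\eps\to0$ and $n\to\infty$, with no relation between them,
\[
\begin{pmatrix}\eps^{-1}(\check\alpha-\alpha_0)\\ \sqrt n\,(\check\beta-\beta_0)\end{pmatrix}
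\longrightarrow
\mathcal N\left(0,\begin{pmatrix}I_b^{-1}&0\\0&I_\sigma^{-1}\end{pmatrix}\right)
\quad\text{in distribution.}
\]
In particular, $\check\theta$ is consistent.
\end{theo}

\begin{proof}
By Lemma \ref{lem:loc} we may assume {\bf(H)}. Let $\check w=w(\check\theta)$. With probability tending to one, $\check\theta$ minimizes $\check U$ and $\sup_\Theta|J_n-J|\le c/2$. On this event, \eqref{id} and Proposition \ref{prop:J}(ii) give
\[
0\ \ge\ \check U(\check\theta)-\check U(\theta_0)\ \ge\ \frac c2\,|\check w|^2-2\,|\check w|\sup_\Theta|S_n| .
\]
Since $\sup_\Theta|S_n|=O_P(1)$ by Proposition \ref{prop:S}(i)--(ii), we obtain $\check w=O_P(1)$.

Put $w^*=\cI^{-1}M_n(\theta_0)$, which is $O_P(1)$. Let $\bar\theta$ be any $\Theta$-valued random variable such that $\bar w=w(\bar\theta)=O_P(1)$. Then $\bar\theta\to\theta_0$ in probability, so Propositions \ref{prop:J}(i) and \ref{prop:S}(i)--(ii) give $J_n(\bar\theta)=\cI+o_P(1)$ and $S_n(\bar\theta)=\cI w^*+o_P(1)$. Completing the square in \eqref{id},
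\begin{equation}\label{square}
\check U(\bar\theta)-\check U(\theta_0)=(\bar w-w^*)^\top\cI\,(\bar w-w^*)-w^{*\top}\cI\,w^*+o_P(1).
\end{equation}
Since $\theta_0$ is interior, the point $\theta^*$ defined by $w(\theta^*)=w^*$ lies in $\Theta$ with probability tending to one; replace it by $\theta_0$ when it does not. We apply \eqref{square} to $\check\theta$ and to $\theta^*$, and subtract:
\[
(\check w-w^*)^\top\cI\,(\check w-w^*)=\check U(\check\theta)-\check U(\theta^*)+o_P(1)\le o_P(1).
\]
Hence $\check w=\cI^{-1}M_n(\theta_0)+o_P(1)$, and Proposition \ref{prop:S}(iii) concludes the proof.
\end{proof}

\section{Example}

Consider the Cox--Ingersoll--Ross model of \cite[Section 5.1]{glv14},
\[
dX_t=\alpha X_t\,dt+\eps\beta\sqrt{X_t}\,dB_t,\qquad X_0=x_0>0,
\]
with $\Theta$ as in {\bf(S1)} and $K_b\subset(0,\infty)$. The diffusion coefficient is not Lipschitz and $X$ can reach $0$, but {\bf(S2)--(S5)} hold with $\cU=(0,\infty)$. Here $N_k(\alpha)=X_{t_k}-e^{\alpha\Delta}X_{t_{k-1}}$, and
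\[
I_b=\frac{x_0}{\beta_0^2}\int_0^Te^{\alpha_0t}\,dt,\qquad I_\sigma=\frac2{\beta_0^2},
\]
so Theorem \ref{main} applies. With probability tending to one, $\check\theta$ is an interior minimizer, and the first order conditions then give
\[
e^{\check\alpha\Delta}=\frac{\sum_{k=1}^nX_{t_k}}{\sum_{k=1}^nX_{t_{k-1}}},\qquad
\check\beta^2=\frac1{\eps^2T}\sum_{k=1}^n\frac{N_k(\check\alpha)^2}{X_{t_{k-1}}}.
\]

\section*{Appendix}

\subsection*{A.1. Some classical results}

Apart from basic It\^o calculus \cite{kar91}, we use the following four facts.

\begin{description}
\item[(T1)] \emph{Dependence on parameters} \cite[Chapter V]{har64}. If the right side of an ordinary differential equation is $C^m$ in time, state and parameter, with $m\ge1$, then the solution is $C^m$ in time, initial data and parameter. Under {\bf(H)}, it follows that $x_\alpha(t)$, $A_\alpha(t)$ and $\Phi_\alpha(t,s)$ are defined and $C^2$ for all $(\alpha,t,s)\in\R^{d_1}\times\R^2$.

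\item[(T2)] \emph{Burkholder's inequality} (\cite[Theorem 2.10]{hal80}, with Minkowski's inequality). For martingale differences $\zeta_k$ in a Euclidean space and $q\ge2$,
\[
\Big\|\sum_k\zeta_k\Big\|_q\le C_q\Big(\sum_k\|\zeta_k\|_q^2\Big)^{1/2}.
\]

\item[(T3)] \emph{Morrey's inequality} \cite[Section 5.6.2]{eva10}. If $D\subset\R^d$ is an open ball and $f$ is $C^1$ on $\bar D$, then
\[
\sup_D|f|+\sup_{\theta\ne\theta'}\frac{|f(\theta)-f(\theta')|}{|\theta-\theta'|^{1/2}}
\le C_D\Big(\int_D\big(|f|^{2d}+|\partial_\theta f|^{2d}\big)\,d\theta\Big)^{1/(2d)} .
\]

\item[(T4)] \emph{Martingale central limit theorem} (\cite[Section VIII.1]{pol84}, with the Cram\'er--Wold device). Let $(\zeta_{n,k})$ be a triangular array of martingale differences in $\R^d$. Suppose that $\sum_k\E|\zeta_{n,k}|^4\to0$, and that the sum over $k$ of the conditional covariance matrices tends in probability to a constant positive definite matrix $\cI$. Then $\sum_k\zeta_{n,k}\to\mathcal N(0,\cI)$ in distribution.
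\end{description}

\subsection*{A.2. Proof of Lemma \ref{lem:loc}}

By (T1), the set $\{x_\alpha(t):\alpha\in K_a,\ t\in[0,T]\}$ is compact. Let $\cK\subset\cU$ be a compact neighbourhood of it. Choose smooth compactly supported functions $\chi_1,\chi_2$ with values in $[0,1]$, equal to $1$ near $K_a\times\cK$ and near $K_b\times\cK$ respectively. We take $\chi_1$ supported in an open set where $b$ is $C^3$, and $\chi_2$ supported in an open set where $\Sigma$ is $C^2$ and invertible. The coefficients
\[
b'=\chi_1b,\qquad \Sigma'=\chi_2\Sigma+(1-\chi_2)I_p,\qquad \sigma'=(\Sigma')^{1/2}
\]
satisfy {\bf(H)}. They leave unchanged the matrix $\cI$ and, for $\alpha\in K_a$, the functions $x_\alpha$ and $\Phi_\alpha$ on $[0,T]$. In particular they satisfy {\bf(S1)--(S5)}.

Let $R_t=(\Sigma_0^{-1/2}\sigma_0)(X_t)$ if $X_t\in\cK$, and $R_t=I_p$ otherwise. These matrices are orthogonal, so $B'=\int_0^\cdot R_s\,dB_s$ is a Brownian motion by L\'evy's theorem. Until it leaves $\cK$, the process $X$ solves \eqref{model} with $(b',\sigma',B')$ in place of $(b,\sigma,B)$. This new equation has Lipschitz coefficients, so it has a unique solution $X'$ on $[0,T]$, and $X=X'$ until one of them leaves $\cK$.

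By Lemma \ref{lem:X} applied to $X'$, the path of $X'$ stays in the interior of $\cK$ with probability tending to one. On that event $X=X'$ on $[0,T]$, and the contrasts of the two models coincide on $\Theta$. Thus $\check\theta$ minimizes the contrast of the new model with probability tending to one, and Theorem \ref{main} for the new model gives the limit law of $\check\theta$. \qed

\end{document}
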